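\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\it #1}.}

\begin{document}
\title[Convergence to Sharp Waves and Terraces]{Exponential Convergence to Sharp Waves and Terraces for Spatially Periodic Degenerate Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou and Lu proved that spreading solutions of monostable, bistable and combustion equations with degenerate diffusion approach a periodic traveling sharp wave. Their theorem requires a nearly constant carrying capacity and gives no rate near the free boundary. We remove this requirement and show that the solution converges exponentially in the uniform norm, and that its free boundaries converge exponentially too. We then treat an arbitrary periodic reaction, with no nondegeneracy assumption. Every spreading solution approaches a terrace led by a sharp wave, and its free boundary approaches that of one fixed translate of this wave. The convergence near the free boundary is exponential exactly when no other wave of the terrace has the same speed. We also characterize the equations for which the convergence is exponential on the whole line. The main tool is a weighted $L^1$ contraction estimate, which needs no regularity of the free boundary.
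\end{abstract}
\maketitle

\section{Introduction}
We study bounded, nonnegative, compactly supported solutions of
\begin{equation}\label{E}
u_t=[A(u)]_{xx}+F(x,u),\qquad x\in\R,\ t>0. \tag{E}
\end{equation}
Throughout the paper, $F\in C^2(\R\times[0,\infty))$ is $L$-periodic in $x$, $F(x,0)\equiv0$, and
\begin{equation}\label{A}
\left\{\begin{array}{l}
A\in C^1([0,\infty))\cap C^\infty((0,\infty)),\quad A(0)=0,\quad A'>0\mbox{ in }(0,\infty),\\
A''(u)\ge0\mbox{ and }u^{a^*}\le A'(u)\le u^{a_*}\mbox{ for small }u>0,
\end{array}\right.\tag{A}
\end{equation}
for some $a^*\ge a_*>0$. This covers $A(u)=u^m$ with $m>1$, and the whole class $\mathcal A$ of \cite{LL}. We write $l(t)$ and $r(t)$ for the left and right ends of the support of $u(\cdot,t)$.

Let $q<p$ be $L$-periodic stationary solutions. A {\it periodic traveling wave} from $q$ to $p$, with speed $c=L/T>0$, is an entire solution such that $U(x+L,t+T)\equiv U(x,t)$, $U-p\to0$ as $x-ct\to-\infty$, and $U-q\to0$ as $x-ct\to\infty$. It is {\it sharp} if $q=0$ and $\{U>0\}=\{x<R(t)\}$ for a finite function $R$, its free boundary.

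For linear diffusion and a homogeneous bistable reaction, Fife and McLeod \cite{FM} showed that a spreading solution converges uniformly and exponentially to a pair of traveling waves. The exponential stability of bistable periodic waves is proved in \cite{DHZ,DLX}. For general reactions the wave must be replaced by a stack of waves, called a {\it propagating terrace}; see \cite{Pol} for homogeneous and \cite{DM} for time-periodic equations. In spatially periodic media, convergence to a terrace with shifts $o(t)$ is known for Heaviside data \cite{DGM} and for data steeper than the terrace \cite{GM}. For compactly supported data, Giletti and Rossi \cite{GR} found the spreading speeds when all periodic steady states are nondegenerate. All these results concern linear diffusion.

For homogeneous degenerate equations, convergence to a sharp wave is studied in \cite{Biro,KR,DQZ,Garriz}, and \cite{XJMY} obtains almost exponential rates for Burgers-Fisher-KPP equations. Periodic sharp waves were constructed by Lou \cite{Lou} and by Lou and Lu \cite{LL}. The latter paper, which is the closest to ours, assumes
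\begin{equation}\label{F}
\left\{\begin{array}{l}
F=f(x,u)[\kappa(x)-u],\mbox{ with }f,\kappa\mbox{ of class }C^2\mbox{ and }L\mbox{-periodic in }x,\\
f>0\mbox{ for }u>\theta,\mbox{ where }0\le\theta<\kappa_0:=\min\kappa\le\kappa^0:=\max\kappa,\\
F\ge g_0(u)\mbox{ for some }g_0\in C^2\mbox{ with }g_0(0)=g_0(\kappa_0)=0\\
\mbox{and }\int_u^{\kappa_0}A'(s)g_0(s)\,ds>0\mbox{ for }0\le u<\kappa_0,
\end{array}\right.\tag{F}
\end{equation}
\begin{equation}\label{F1}
F_u(x,u)<0\quad\mbox{for }\kappa_0\le u\le\kappa^0.\tag{F1}
\end{equation}
It further assumes that $F$ is monostable (then one can take $\theta=0$), bistable or of combustion type. In each of these cases
\begin{equation}\label{F2}
F(x,u)\le0\quad\mbox{for }0\le u\le\theta.\tag{F2}
\end{equation}
With the extra hypothesis
\begin{equation}\label{H}
uA''(u)\int_0^u\frac{A'(s)}s\,ds\ge[A'(u)]^2\qquad\mbox{and}\qquad\kappa^0-\kappa_0\ll1,\tag{H}
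\end{equation}
the main theorem of \cite{LL} states that $r(t)-R(t+t^*)\to0$, that $u-U(\cdot,t+t^*)\to0$ uniformly in $x\ge0$, and that
\begin{equation}\label{LLest}
|u(x,t)-U(x,t+t^*)|\le Ke^{-\omega_1(R(t+t^*)-x)}+Ke^{-\omega_2t},\qquad x\ge0,\ t\gg1 .
\end{equation}
The right side of \eqref{LLest} does not tend to zero at bounded distance from the free boundary. So it gives no rate at the front, nor for $r(t)$.

Our first result removes both \eqref{H} and the first term in \eqref{LLest}. A tilde marks objects belonging to the reflected equation, whose reaction is $F(-x,u)$.

\begin{thm}[{\bf Uniform exponential convergence}]\label{thm1}
Assume \eqref{A}, \eqref{F}, \eqref{F1} and \eqref{F2}. Then \eqref{E} has exactly one $L$-periodic stationary solution $P$ with values in $[\kappa_0,\kappa^0]$, and it has a sharp wave $U$ from $0$ to $P$. If $u$ has bounded, compactly supported initial data and tends to $P$ locally uniformly, then there are $t^*,t_*\in\R$ and $K,\omega>0$ such that, for all $t>0$,
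\begin{align*}
|r(t)-R(t+t^*)|+\sup_{x\ge0}|u(x,t)-U(x,t+t^*)|&\le Ke^{-\omega t},\\
|l(t)+\tilde R(t+t_*)|+\sup_{x\le0}|u(x,t)-\tilde U(-x,t+t_*)|&\le Ke^{-\omega t}.
\end{align*}
\end{thm}

We next drop \eqref{F}, \eqref{F1} and \eqref{F2} as well. Let $P$ be any positive $L$-periodic stationary solution to which spreading is possible, in the sense of \cite{DGM}:
\begin{equation}\label{S}
\begin{array}{l}
\mbox{some solution }\underline u\mbox{ with continuous, compactly supported data }\\
0\le\underline u_0<P\mbox{ tends to }P\mbox{ locally uniformly.}
\end{array}\tag{S}
\end{equation}
A bounded solution with compactly supported data is called a {\it spreading solution} if
\begin{equation}\label{spr}
u(\cdot,t)\to P\mbox{ locally uniformly},\qquad\limsup_{t\to\infty}\,\sup_{x\in\R}\,[u(x,t)-P(x)]\le0 .
\end{equation}
If $0\le u_0\le P$ and $u\to P$ locally uniformly, then \eqref{spr} holds, and so does \eqref{S}, with $\underline u_0=u(\cdot,1)$. {\it For such solutions the results below need no further hypothesis.}

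\begin{prop}\label{prop:T}
Assume \eqref{A} and \eqref{S}. There are $L$-periodic stationary solutions $0=p_0<p_1<\dots<p_N=P$ and periodic traveling waves $U_i$ from $p_{i-1}$ to $p_i$, with speeds $c_1\ge\dots\ge c_N>0$. The wave $U_1$ is sharp, and $\partial_tU_i>0$ wherever $U_i>0$.
\end{prop}

We always use the terrace constructed in section 3. Let $R$ be the free boundary of $U_1$. For $\boldsymbol\tau=(\tau_1,\dots,\tau_N)$ put
$$
\U(x,t;\boldsymbol\tau):=\sum_{i=1}^N\big[U_i(x,t+\tau_i)-p_{i-1}(x)\big].
$$
A positive periodic stationary solution $p$ is {\it linearly stable} if the periodic principal eigenvalue of $A'(p)\partial_{xx}+F_u(x,p)$ is negative.

\begin{thm}[{\bf Arbitrary periodic reactions}]\label{thm2}
Assume \eqref{A} and \eqref{S}.
\begin{enumerate}[{\rm(i)}]
\item For each spreading solution $u$ there are functions $\tau_i(t)=o(t)$ such that, as $t\to\infty$,
$$
\sup_{x\ge0}|u(x,t)-\U(x,t;\boldsymbol\tau(t))|\to0
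$$
and $c_i(t+\tau_i(t))-c_{i+1}(t+\tau_{i+1}(t))\to\infty$ for $1\le i<N$.
\item For each spreading solution $u$ there are $t^*\in\R$ and $\nu>0$ such that, for every $M>0$,
$$
\mathcal E_M(t):=|r(t)-R(t+t^*)|+\sup_{x\ge c_1t-M}|u(x,t)-U_1(x,t+t^*)|=O(t^{-\nu}).
$$
Moreover, $\mathcal E_M$ decays exponentially for every $M$ if and only if $N=1$ or $c_2<c_1$.
\item The following two statements are equivalent.
\begin{enumerate}[{\rm(a)}]
\item In each of the terraces $\U$ and $\tilde\U$, the speeds are distinct and the platforms $p_i$, respectively $\tilde p_i$, with $i\ge1$ are linearly stable.
\item For each spreading solution $u$ there are constant vectors $\mathbf t^*,\mathbf t_*$ and $K,\omega>0$ such that, for all $t>0$,
$$
\sup_{x\ge0}|u-\U(x,t;\mathbf t^*)|+\sup_{x\le0}|u-\tilde\U(-x,t;\mathbf t_*)|\le Ke^{-\omega t}.
$$
\end{enumerate}
\end{enumerate}
By reflection, {\rm(i)} and {\rm(ii)} have counterparts for $x\le0$ and $l(t)$.
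\end{thm}

\begin{remark}\rm
Condition \eqref{F} alone implies \eqref{S} for a suitable $P$ (Lemma \ref{lem:F}). Thus Theorem \ref{thm2} applies to the multistable reactions excluded from the convergence theorem of \cite{LL}. If $c_1=c_2$, the first two waves drift apart by (i). By (ii), the shift of the sharp wave converges nevertheless. If $N=1$, the free boundary converges exponentially even when $P$ is not linearly stable.
\end{remark}

\begin{remark}\rm
The second condition in \eqref{spr} is automatic when $u_0\le P$, and also under \eqref{F} and \eqref{F1}. We do not know whether it is redundant in general. We have not tried to optimize $\nu$ or $\omega$.
\end{remark}

\begin{remark}\rm
Several ideas come from earlier work. Section 3 adapts the steepness argument of \cite{DGM}, and $U_1$ is the wave obtained by renormalization in \cite{Lou,LL}. Trapping a solution between solutions with Heaviside data is used in \cite{DM}. Perturbed waves serve as barriers in \cite{FM} and are glued together in \cite{GR}. Exponential weights go back to Sattinger \cite{Sat}, and a weighted $L^1$ contraction for a homogeneous degenerate equation appears in \cite{KR}. Lemma \ref{lem:con} combines the squeezing method of Chen \cite{Chen} with a Lyapunov inequality, in the manner of Harris' ergodic theorem. Our main observation is that $A'(0)=0$ makes the free boundary {\it dissipative} in a weighted $L^1$ norm (Lemma \ref{lem:Lyap}). For this reason we need neither Darcy's law nor the regularity theory of \cite{LL2}.
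\end{remark}

Section 2 collects preliminary facts. Section 3 constructs the terrace. Section 4 proves the weighted estimates and a Liouville theorem. Section 5 applies them to spreading solutions and proves both theorems.

\section{Preliminaries}
Only bounded solutions occur. So we may change $F$ for large $u$ and suppose that all solutions lie below a fixed constant supersolution. The letters $C$ and $\varsigma$ denote large and small positive constants, which may vary from line to line. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\subsection{Basic properties}
Solutions, subsolutions and supersolutions are understood in the sense of distributions. We use the following standard facts (cf. \cite{ACP,LZ,Vaz}).
\begin{enumerate}[(a).]
\item {\it Comparison}. The Cauchy problem is well posed, and its solution is a limit of solutions of uniformly parabolic problems. Continuous sub- and supersolutions that are ordered on the parabolic boundary of a domain are ordered inside. Two solutions satisfy Kato's inequality
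\begin{equation}\label{Kato}
\partial_t(u-v)^+\le\partial_{xx}[A(u)-A(v)]^++\mathbf 1_{\{u>v\}}[F(x,u)-F(x,v)].
\end{equation}
\item {\it Regularity}. From one time unit after the initial time, solutions are uniformly H\"older continuous. Indeed, the energy estimates bound $A(u)$ locally in $L^\infty_tH^1_x\cap H^1_tL^2_x$, and $A^{-1}$ is H\"older continuous by \eqref{A}. Where a solution is positive it is classical, and interior estimates and the strong maximum principle apply.
\item {\it Persistence of positivity}. If $u(x_0,t_0)>0$ at a positive time, then $u(x_0,t)>0$ for $t>t_0$. To see this, compare with $\ep e^{-\Lambda(t-t_0)}\cos\mu(x-x_0)$ on a short interval.
\item {\it Intersections}. Write $v\rhd w$ if there are no $x_1<x_2$ with $v(x_1)<w(x_1)$ and $v(x_2)>w(x_2)$. This relation is closed under pointwise limits. It is preserved by the flow of \eqref{E}, by the Sturm property \cite{Ang} of the approximating problems.
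\end{enumerate}

If $v$ is a solution and $w(x,t)=v(x,s(t))$ with $\dot s>0$, then $w_t-[A(w)]_{xx}-F(x,w)=(1-1/\dot s)w_t$. Hence, in a region where $v$ is nondecreasing in time,
\begin{equation}\label{time}
w\mbox{ is a supersolution if }\dot s\ge1,\mbox{ and a subsolution if }\dot s\le1 .
\end{equation}
Let $\Psi(u):=\int_0^uA'(s)s^{-1}ds$ be the pressure.

\begin{lem}\label{lem:fs}
Let $c,\ep>0$ and $K\ge0$ satisfy $F(x,v)\le Kv$ and $4KA'(v)\le c^2$ for $0\le v\le\ep$. Suppose that $u(x,t_0)=0$ for $x\ge y+ct_0$, and that $u(y+ct,t)\le\ep$ for $t_0\le t\le t_1$. Then, for these $t$, $u(x,t)=0$ when $x\ge y+ct+2\Psi(\ep)/c$.
\end{lem}
\begin{proof}
Define $w$ by $\Psi(w)=[\Psi(\ep)-\frac c2(x-y-ct)]^+$. The flux $[A(w)]_x=-\frac c2w$ is continuous, and $w_t-[A(w)]_{xx}=c^2w/(4A'(w))\ge Kw$ where $0<w\le\ep$. So $u\le w$ for $x\ge y+ct$.
\end{proof}
In particular, supports grow at most linearly.

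\subsection{Positive stationary solutions}
Let $p$ be a positive periodic stationary solution and $\mathcal L_p:=A'(p)\partial_{xx}+F_u(x,p)$. For $\gamma\in\R$ let $k_p(\gamma)$ be the principal eigenvalue defined by
$$
\mathcal L_p(e^{\gamma x}\psi_\gamma)=k_p(\gamma)e^{\gamma x}\psi_\gamma,\qquad\psi_\gamma>0\mbox{ and $L$-periodic}.
$$
The function $k_p$ is smooth. It is even, because $\mathcal L_p$ is symmetric for the measure $dx/A'(p)$. Multiply the equation for $\psi_\gamma$ by $\psi_\gamma/A'(p)$, or by $1/(\psi_\gamma A'(p))$, and integrate over a period. This gives
\begin{equation}\label{k}
\varsigma\gamma^2-C\le k_p(\gamma)\le k_p(0)+\gamma^2\max A'(p).
\end{equation}
We call $p$ {\it weakly stable} if $k_p(0)\le0$. Put $E^p_{\gamma,c}:=e^{\gamma(x-ct)}\psi_\gamma(x)$. This function satisfies
\begin{equation}\label{Eeq}
(\partial_t-\mathcal L_p)E=-[k_p(\gamma)+c\gamma]E,\qquad(\partial_t+\mathcal L_p)E=[k_p(\gamma)-c\gamma]E .
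\end{equation}

Where two solutions $u,v$ are positive, $\eta=A(u)-A(v)$ solves
\begin{equation}\label{lin}
\eta_t-A'(u)\eta_{xx}-b\eta=0,\quad b=\frac{A'(u)[F(x,u)-F(x,v)]+[A'(u)-A'(v)]v_t}{A(u)-A(v)},
\end{equation}
with $b$ extended by continuity to $u=v$. By \eqref{Eeq} and the continuity of the coefficients we have the following lemma.

\begin{lem}\label{lem:E}
At points where $|u-p|+|v-p|+|v_t|$ is small enough, $E=E^p_{\gamma,c}$ is a supersolution of \eqref{lin} if $k_p(\gamma)+c\gamma<0$, and a subsolution if $k_p(\gamma)+c\gamma>0$. In both cases the inequality holds with a margin $\varsigma E$.
\end{lem}

We denote by $\M_v$ the operator in \eqref{lin} for $u=v$. Note that $\M_v([A(v)]_t)=0$. In terms of $w=A(u)>0$, equation \eqref{E} reads
$$
\N w:=w_t-A'(A^{-1}w)\,[w_{xx}+F(x,A^{-1}w)]=0 .
$$
Where a solution $v$ is bounded away from zero and $\eta$ is small,
\begin{equation}\label{Taylor}
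\N(A(v)+\eta)=\M_v\eta+O(\eta^2+|\eta\eta_{xx}|).
\end{equation}

\subsection{Spreading conditions}
Let $\hat u$ be the solution with initial data $P\mathbf 1_{\{x<0\}}$. For $t>0$ we have $\hat u<P$ and
\begin{equation}\label{mon}
\hat u(x+L,t)\le\hat u(x,t).
\end{equation}

\begin{lem}\label{lem:c0}
Assume \eqref{S}. There is $c_0>0$ such that $\hat u-P\to0$ uniformly in $x\le c_0t$, and $u-P\to0$ uniformly in $|x|\le c_0t$ for every spreading solution $u$.
\end{lem}
\begin{proof}
Choose $T_0$ such that $\underline u(x,t)\ge\underline u_0(x+jL)$ for $j=0,\pm1$ and $t\ge T_0$. By iteration, $\underline u(x+jL,t)\ge\underline u(x,s)$ for all $j\in\mathbb Z$, $s\ge0$ and $t\ge s+(|j|+1)T_0$. Hence $\underline u-P\to0$ uniformly in $|x|\le ct$, for any $c<L/T_0$. Now $\hat u$ lies above $\underline u(\cdot+jL,\cdot)$ for all large $j$, and $u(\cdot,t_0)\ge\underline u_0$ for large $t_0$. In view of \eqref{spr}, $c_0=L/(2T_0)$ works.
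\end{proof}

By \eqref{k} we can fix $\gamma_0>0$ such that
\begin{equation}\label{g0}
k_p(\gamma)\le c_0\gamma/8\qquad\mbox{for }0<\gamma\le\gamma_0\mbox{ and every weakly stable }p\le P .
\end{equation}

\begin{lem}\label{lem:F}
Assume \eqref{F}. The set $\mathcal S$ of $L$-periodic stationary solutions larger than $\theta$ has a least element $P$, and \eqref{S} holds for it. All elements of $\mathcal S$ take values in $[\kappa_0,\kappa^0]$. If \eqref{F1} also holds, then $\mathcal S=\{P\}$, $P$ is linearly stable, and every bounded solution satisfies the second condition in \eqref{spr}.
\end{lem}
\begin{proof}
(Cf. \cite[section 2]{LL}.) The bounds on $p\in\mathcal S$ follow from the equation at the extrema of $p$. The solution starting from any constant $d\in(\theta,\kappa_0)$ increases to the least element $P$ of $\mathcal S$. The solution starting from a large constant decreases uniformly to the greatest element $P^0$.

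Let $G(u)=\int_0^uA'g_0$. Take a regular value of $G$ strictly between $\max_{[0,\theta]}G$ and $G(\kappa_0)$, and let $d$ be the first point where it is attained. Then $d\in(\theta,\kappa_0)$, $g_0(d)>0$, and $G<G(d)$ on $[0,d)$. The even solution of $[A(\varphi)]''+g_0(\varphi)=0$ with $\varphi(0)=d$ satisfies $\frac12([A(\varphi)]')^2=G(d)-G(\varphi)$. So it reaches zero at a finite distance, with nonzero flux. Extended by zero, it and all its translates are subsolutions of \eqref{E}.

The solution starting from $\varphi$ increases to a stationary solution $w\le P$, with $A(w)\in C^2$. If $w\ge\varphi(\cdot-y)$, the inequality is strict at the ends of the support of $\varphi(\cdot-y)$, because the flux is nonzero there. It is then strict inside, by the strong maximum principle. Sliding in $y$ gives $w\ge d$. Hence $w=P$, which proves \eqref{S}.

Finally, $\int_0^L[F(x,P^0)-F(x,P)]dx=0$, so \eqref{F1} forces $P^0=P$. It also gives $k_P(0)\le\max F_u(x,P)<0$.
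\end{proof}

\section{Construction of the Periodic Traveling Waves}
From now on we assume \eqref{A} and \eqref{S}.

\subsection{Intersection number}
Let $\Omega$ be the set of locally uniform limits of $\hat u(x+j_nL,t+s_n)$, where $j_n\in\mathbb Z$ and $s_n\to\infty$. It is a compact set of entire solutions. It contains $0$, and is invariant under time translations and under space translations by $\pm L$. Its elements satisfy \eqref{mon}.

\begin{lem}\label{lem:ord}
Any two elements of $\Omega$ are ordered.
\end{lem}
\begin{proof}
Let $V,W\in\Omega$. Since $0\le W\le P$, we have $\hat u(\cdot+j_nL,0)\rhd W(\cdot,-s_n)$. By (d), $V(\cdot,t)\rhd W(\cdot,t)$ for all $t$. The same holds with $V$ and $W$ exchanged, so $V(\cdot,t)-W(\cdot,t)$ does not change sign. One of the two orders holds along a sequence $t\to-\infty$, and then for all $t$ by comparison.
\end{proof}

\subsection{Renormalization, proof of Proposition \ref{prop:T}}
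Suppose that $q=p_{i-1}\in\Omega$ has been found, that $q<P$, and that $q$ is either $0$ or weakly stable. We construct $U=U_i$ and $p=p_i$.

\step{Step 1. A limit which decays fast}
Put $c'=c_0/2$ and fix a small $\ep\in(0,\min(P-q))$. For $n\ge n_0$, with $n_0$ large, let $t_n$ be the first time at which $\max_{[nL,(n+1)L]}(\hat u-q)=\ep$. By \eqref{mon} and Lemmas \ref{lem:fs} and \ref{lem:c0}, $t_n$ is nondecreasing, $t_n\to\infty$ and $t_n\le(n+1)L/c_0$. Thus $nL-c't_n\to\infty$. So there are infinitely many $n$ such that
\begin{equation}\label{rec}
nL-c't_n\ge jL-c't_j\qquad\mbox{for }n_0\le j\le n .
\end{equation}
Take such an $n$, large, and $0\le t<t_n$. The least integer $j$ with $jL>nL+c'(t-t_n)$ lies in $[n_0,n]$, and $t<t_j$ by \eqref{rec}. Using \eqref{mon} we get
$$
\hat u<q+\ep\qquad\mbox{for }x\ge(n+1)L+c'(t-t_n),\ 0\le t<t_n .
$$
In this region $\hat u$ vanishes at $t=0$. If $q=0$ we apply Lemma \ref{lem:fs}. If $q>0$ we compare $A(\hat u)-A(q)$ with a multiple of $E^q_{-\gamma_0,c'}$. At a first contact point we would have $q<\hat u<q+\ep$, which Lemma \ref{lem:E} and \eqref{g0} exclude.

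Along a subsequence of these $n$, $\hat u(x+nL,t+t_n)\to U\in\Omega$ and $t_n-t_{n-1}\to T\in[0,L/c']$. The limit satisfies
\begin{equation}\label{norm}
\max_{[0,L]}\,[U(\cdot,0)-q]=\ep,
\end{equation}
so $U\ge q$ by Lemma \ref{lem:ord}. Moreover, for $t\le0$,
\begin{equation}\label{dec}
U=0\mbox{ for }x\ge c't+C\ \mbox{ if }q=0,\qquad U-q\le Ce^{-\gamma_0(x-c't)}\ \mbox{ if }q>0 .
\end{equation}
If $q=0$, then (c) and \eqref{dec} give $\{U>0\}=\{t>\zeta(x)\}$ for some function $\zeta>-\infty$. Comparison with $0$ on half-lines shows that $\zeta$ is nondecreasing.

\step{Step 2. $U$ is the only element of $\Omega$ satisfying \eqref{norm}}
Let $V\in\Omega$ satisfy \eqref{norm}. Since $U$ and $V$ are ordered, they agree and are positive at some point $(x_0,0)$. The strong maximum principle gives $V=U$ in $\{U>0,\ t\le0\}$. If $q>0$, we are done. If $q=0$ and $x\le x_0$, then $V(x,\zeta(x))=0$, so $V(x,t)=0$ for $t\le\zeta(x)$ by (c). Thus $V=U$ for $x\le x_0$, $t\le0$. For $t\le\zeta(x_0-L)$ both vanish on $[x_0-L,x_0]$, and hence on $[x_0,\infty)$ by \eqref{mon}. Therefore $V\equiv U$.

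\step{Step 3. $U$ is a periodic traveling wave}
By Step 2, the whole sequence $\hat u(x+nL,t+t_n)$ converges to $U$. Comparing the indices $n$ and $n-1$ gives $U(x+L,t+T)\equiv U(x,t)$. Here $T>0$, by \eqref{norm} and \eqref{dec}.

If $U(\cdot,\cdot+s)\le U$ for some $s>0$, then $U(x,0)\le U(x,-js)\to q(x)$ as $j\to\infty$, contrary to \eqref{norm}. So $U$ is nondecreasing in $t$, by Lemma \ref{lem:ord}. If $U_t$ vanished at a point of $\{U>0\}$, the strong maximum principle would make it vanish in $\{U>0\}$ at all earlier times. This contradicts \eqref{norm} and \eqref{dec}. Hence $U_t>0$ in $\{U>0\}$.

As $t\to\infty$, $U$ increases to a positive periodic stationary solution $p\in\Omega$. Thus $U$ is a wave from $q$ to $p$, and it is sharp if $q=0$. Since $\max_{[L,2L]}[U(\cdot,t)-q]$ crosses $\ep$ strictly at $t=T$, we have $t_{n+1}-t_n\to T$ along the whole sequence. In particular $c_i=L/T\ge c_0$.

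The state $p$ is weakly stable. Otherwise the Dirichlet principal eigenvalue of $\mathcal L_p$ on a long interval is positive. For large $t$, the eigenfunction is then a subsolution of the equation \eqref{lin} for $A(p)-A(U)>0$. This prevents $U\to p$. If $p\not\equiv P$, then $p<P$ and we repeat the construction.

\step{Step 4. The construction stops}
Otherwise $p_i$ increases uniformly to a weakly stable periodic stationary solution $p_\infty$. For large $i$, Lemma \ref{lem:E} and \eqref{g0} show that $E=E^{p_\infty}_{-\gamma_0,c_0/4}$ is a supersolution, in all of $\R^2$, of the equation for $A(U_i)-A(p_{i-1})$. By \eqref{dec}, this difference is at most $CE$ at $t=0$, and so for all $t\ge0$. This contradicts $c_i\ge c_0$.

\step{Step 5. The profile of $\hat u$}
For each $i$, with the corresponding $t_n$, choose a $C^1$ function $X_i(t)=c_i(t+\hat\tau_i(t))$ such that $X_i(t_n)=nL$ and $\hat\tau_i'\to0$. By Step 3, $\hat u-U_i(x,t+\hat\tau_i(t))\to0$ uniformly in $|x-X_i(t)|\le M$, for every $M$. By \eqref{mon}, $\hat u\le p_i+o(1)$ for $x\ge X_i-M$. On the other hand, $\hat u\ge p_i+\varsigma$ at $x=X_{i+1}$. So $X_i-X_{i+1}\to\infty$, and $c_i\ge c_{i+1}$. Using \eqref{mon} again between and beyond the fronts, we obtain
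\begin{equation}\label{hat}
\sup_{x\in\R}|\hat u(x,t)-\U(x,t;\hat{\boldsymbol\tau}(t))|\to0 .
\end{equation}
In particular, $\Omega$ consists of the $p_i$ and the time translates of the $U_i$. \qed

\subsection{The monostable, bistable and combustion cases}
\begin{lem}\label{lem:N1}
Assume \eqref{F} and \eqref{F2}, and let $P$ be as in Lemma \ref{lem:F}. Then $N=1$.
\end{lem}
\begin{proof}
Suppose that $p_1(x_0)\le\theta$ for some $x_0$, so that $\theta>0$. The constant $\theta$ is a supersolution, and $U_1$ vanishes on $[x_0,\infty)$ for very negative $t$. Hence $U_1\le\theta$ for $x\ge x_0$, and so $U_1\le p_1\le\theta$ everywhere. Lemma \ref{lem:fs}, with $K=0$ and $\ep=\theta$, gives $c_1\le c$ for every $c>0$. This is impossible. Therefore $p_1\in\mathcal S$, that is, $p_1=P$.
\end{proof}

\section{Weighted Estimates near a Periodic Traveling Wave}
In this section $U$ is one of the waves $U_i$, from $q$ to $p$, with speed $c=L/T$. We write $z=x-ct$ and $U^\tau(x,t)=U(x,t+\tau)$. After a time translation, $U>0$ for $z\le2$.

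\subsection{The weight}
Choose $\gamma>0$ with $k_p(\gamma)<c\gamma$, and choose $\lambda$ as follows.
\begin{itemize}
\item If $q=0$, take $\lambda>0$ with $c\lambda>\max F_u(\cdot,0)$.
\item If $q>0$, take $\lambda<\gamma_0$ with $k_q(\lambda)<c\lambda$. The value $\gamma_0/2$ is always allowed. If $q$ is linearly stable, small negative values are allowed too.
\end{itemize}
Let $\phi\in C^{2,1}(\R^2)$ be positive, with $\phi(x+L,t+T)\equiv\phi(x,t)$ and $\phi=E^p_{\gamma,c}$ for $z\le-1$. For $z\ge1$ we require $\phi=e^{\lambda z}$ if $q=0$, and $\phi=E^q_{\lambda,c}$ if $q>0$. Put $\|w\|_t:=\int_\R|w(x,t)|\phi(x,t)dx$.

\begin{lem}\label{lem:Lyap}
There are $\ep_0,\omega_0>0$ with the following property. Let $u_1,u_2$ be solutions such that $w=u_1-u_2$ has finite norm initially. Set
$$
\mathcal C(t):=\{x\mid q+\ep_0\le U\le p-\ep_0\},\qquad\mathcal B(t):=\{x\mid\max_j|u_j-U|>\ep_0\}.
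$$
Then
\begin{equation}\label{Lyap}
\frac d{dt}\|w^+\|_t\le-\omega_0\|w^+\|_t+C\int_{\mathcal C(t)\cup\mathcal B(t)}w^+\phi\,dx .
\end{equation}
In particular,
\begin{equation}\label{Gr}
\|w^+\|_{t+s}\le e^{Cs}\|w^+\|_t,\qquad s\ge0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\bar a$ and $\bar b$ be the difference quotients of $A$ and $F(x,\cdot)$ between $u_1$ and $u_2$. Test \eqref{Kato} with $\phi/(1+\delta e^{(|\lambda|+1)x})$ and let $\delta\to0$. This gives first \eqref{Gr}, and then
$$
\frac d{dt}\|w^+\|_t\le\int_\R w^+(\phi_t+\bar a\phi_{xx}+\bar b\phi)\,dx .
$$
The bracket is at most $C\phi$ everywhere. Let $\ep_0$ be small and $x\notin\mathcal C(t)\cup\mathcal B(t)$. Then either $z<-1$ and both $u_j$ are within $2\ep_0$ of $p$, or $z>1$ and both are within $2\ep_0$ of $q$. By \eqref{Eeq}, the bracket divided by $\phi$ is close to $k_p(\gamma)-c\gamma<0$ in the first case. In the second case it is close to $k_q(\lambda)-c\lambda<0$ if $q>0$. If $q=0$, it equals $-c\lambda+\bar a\lambda^2+\bar b$. Since $A'(0)=0$, this is close to $F_u(x,0)-c\lambda<0$.
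\end{proof}

We call $\mathcal C(t)$ the {\it core}. On it, $z$ is bounded and $U$ is bounded away from zero. We shall also use
\begin{equation}\label{Lip}
\varsigma|\tau-\tau'|\le\|U^\tau-U^{\tau'}\|_t\le C|\tau-\tau'|,\qquad|\tau|,|\tau'|\le1 .
\end{equation}
The lower bound follows from $U_t>0$ in $\{U>0\}$. For the upper bound, note that $U^\tau-U^{\tau'}$ has one sign, and that
$$
\frac d{d\tau}\int(U^\tau-q)\phi=\int[A(U^\tau)-A(q)]\phi_{xx}+[F(x,U^\tau)-F(x,q)]\phi\le C\|U^\tau-q\|_t .
$$
The last norm is bounded, by \eqref{dec} and periodicity.

\subsection{A contraction estimate}
For a solution $v$ put
$$
d_v(t,\sigma):=\int_\R|v(x,t)-U(x,t+\sigma)|\,\phi(x,t+\sigma)\,dx .
$$

\begin{lem}\label{lem:con}
There are $S,\ep_1,C>0$ with the following property. If $\sup_x|v-U^\sigma|(x,t_0)\le\ep_1$ and $\delta:=d_v(t_0,\sigma)\le\ep_1$, then there is $\sigma'$ such that
$$
|\sigma'-\sigma|\le C\delta,\qquad d_v(t_0+S,\sigma')\le\delta/2 .
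$$
\end{lem}
\begin{proof}
Translating $v$ in time, we may take $\sigma=0$. We choose $S$ first and $\ep_1$ last. Test \eqref{Kato} with $1/\cosh(x-y)$, $y\in\R$, and use (b). This shows that $\sup|v-U|$ over $\R\times[t_0+1,t_0+S]$ is as small as we wish when $\ep_1$ is small. All shifts $\tau$ used below are $O(\delta)$. So $\mathcal B(t)$ is empty for the pair $v,U^\tau$ on this time interval. Put
$$
J^\pm(t,\tau):=\|(v-U^\tau)^\pm\|_t .
$$
Then $J^+$ is nonincreasing in $\tau$, and $J^-$ is nondecreasing.

Let $\mathcal D=\{|z|\le M,\ U\ge1/M\}$. We take $M$ so large that $\mathcal D$ contains a uniform neighborhood of all horizontal segments joining the core to the line $z=0$. For small $\tau'\le\tau$ we have $\varsigma(\tau-\tau')\le U^\tau-U^{\tau'}\le C(\tau-\tau')$ in $\mathcal D$. Near $\mathcal D$, equation \eqref{lin} for the pair $v,U^\tau$ is uniformly parabolic, with bounds independent of $S$. The local maximum principle \cite[Chapter VII]{Lieb} gives
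\begin{equation}\label{lmp}
(v-U^\tau)^\pm(x,t)\le C\sup_{t-1\le s\le t}J^\pm(s,\tau),\qquad(x,t)\in\mathcal D,\ t\ge t_0+2 .
\end{equation}

To a time $t\ge t_0+1$ and a pair $\tau^-\le\tau^+$ we attach a {\it gap} and an {\it error},
$$
h:=\tau^+-\tau^-,\qquad\xi:=J^+(t,\tau^+)+J^-(t,\tau^-).
$$
Let $n\ge4$ be an integer. We give two ways to choose a new pair at time $t+n$, with gap $h'$ and error $\xi'$. Below, $C_0\ge1$ is independent of $n$.

\step{Step 1. Reducing the error}
Put $\sigma_0=\tau^+$, $\xi_j=J^+(t+j,\sigma_j)$ and $\sigma_{j+1}=\sigma_j+C_1\xi_j$. By \eqref{Gr} and \eqref{lmp}, $v-U^{\sigma_j}\le C\xi_j$ on the core during $[t+j+1,t+j+2]$. If $C_1$ is large, then $v\le U^{\sigma_{j+1}}$ there. So \eqref{Lyap} gives
$$
\xi_{j+2}\le J^+(t+j+2,\sigma_{j+1})\le e^{-\omega_0}\xi_{j+1}.
$$
Also $\xi_1\le C\xi_0$. We replace $\tau^+$ by $\sigma_n$ and treat $\tau^-$ symmetrically. Then
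\begin{equation}\label{m1}
h'\le h+C_0\xi,\qquad\xi'\le C_0e^{-\omega_0n}\xi .
\end{equation}

\step{Step 2. Reducing the gap}
Suppose that $\xi\le\mu h$, where $\mu=\mu(n)$ is small. By \eqref{Gr} and \eqref{lmp}, both $U^{\tau^+}-v$ and $v-U^{\tau^-}$ are at least $-C_n\xi$ in $\mathcal D$ during $[t+1,t+n]$. At time $t+2$ and $z=0$, their sum is at least $\varsigma h$. Suppose that the first one is the larger there; the other case is symmetric.

Adding a constant $C_n\xi$ to $A(U^{\tau^+})-A(v)$ gives a nonnegative solution of \eqref{lin} with a right side of size $O(C_n\xi)$. Harnack's inequality \cite[Chapter VII]{Lieb}, applied along a chain of cylinders in $\mathcal D$, yields
$$
U^{\tau^+}-v\ge\varsigma_nh-C_n\xi\ge\varsigma_nh/2\qquad\mbox{on the core during }[t+3,t+n].
$$
Hence $v\le U^{\tau^+-\vartheta h}$ there, for some $\vartheta=\vartheta(n)\in(0,1)$. We replace $\tau^+$ by $\tau^+-\vartheta h$ and keep $\tau^-$. By \eqref{Gr} and \eqref{Lip}, $J^+(t+3,\tau^+-\vartheta h)\le C(\xi+\vartheta h)$. Using \eqref{Lyap} for $J^+$ and \eqref{Gr} for $J^-$, we get
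\begin{equation}\label{m2}
h'=(1-\vartheta)h,\qquad\xi'\le C_0e^{-\omega_0n}\vartheta h+C_n\xi .
\end{equation}

\step{Step 3. Iteration}
Put $D=h+4C_0\xi$. Fix $n$ with $16C_0^2e^{-\omega_0n}\le1$. Then decrease $\mu$ so that $16C_0C_n\mu\le\vartheta$. If $\xi\le\mu h$, \eqref{m2} gives $D'\le(1-\vartheta/2)D$. If $\xi>\mu h$, \eqref{m1} gives $D'\le D-2C_0\xi$, while $D\le(\mu^{-1}+4C_0)\xi$. In both cases $D'\le\vartheta_1D$ for a fixed $\vartheta_1<1$, and each shift moves by at most $D$.

Start at time $t_0+1$ with $\tau^\pm=0$, so that $D\le C\delta$. After $j$ steps we have $|\tau^\pm|\le C\delta$. By \eqref{Lip},
$$
\|v-U^{\tau^-}\|_{t_0+1+jn}\le\xi+Ch\le C\vartheta_1^j\delta .
$$
Choose $j$ with $C\vartheta_1^j\le\frac14$, and set $S=1+jn$, $\sigma'=\tau^-$. For small $\ep_1$ we have $\phi(x,t+\sigma')\le2\phi(x,t)$, and the lemma follows.
\end{proof}

\subsection{Two consequences}
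\begin{prop}\label{prop:Liou}
An entire solution $V$ lying between two time translates of $U$ is a time translate of $U$.
\end{prop}
\begin{proof}
We may suppose that $0$ is the least $\tau$ with $V\le U^\tau$. Assume that $U-V\ge\varsigma$ on the core for all $t\le t_1$. Then, for small $\sigma>0$, $V\le U^{-\sigma}$ there. Where $V>U^{-\sigma}$, both functions are within $\ep_0$ of $U$. So by \eqref{Lyap} the bounded function $y(t)=\|(V-U^{-\sigma})^+\|_t$ satisfies $y'\le-\omega_0y$ on $(-\infty,t_1)$, and must vanish. Thus $V\le U^{-\sigma}$, a contradiction.

Hence there are integers $j_n\to\infty$ such that $V(x-j_nL,t-j_nT)$ converges to a solution $V_\infty\le U$ which touches $U$ in the core. By the strong maximum principle, $V_\infty=U$ in $\{U>0\}$ at earlier times. Since $0\le V_\infty\le U$, we get $V_\infty\equiv U$. By dominated convergence, $\delta_n:=d_V(-j_nT,0)\to0$.

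For $|\sigma|\le1$, $V-U^\sigma$ is uniformly small when $|z|$ is large. So, by (b), smallness of $d_V(t,\sigma)$ implies smallness of $\sup_x|V-U^\sigma|(x,t)$. We can therefore apply Lemma \ref{lem:con} indefinitely from time $-j_nT$, and all shifts remain $O(\delta_n)$. With \eqref{Gr} and \eqref{Lip} this gives $\|V-U\|_t\le C\delta_n$ for all $t\ge-j_nT$. Let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:rate}
Let $g(t)=t^{-\beta}$ with $\beta>1$, or $g(t)=e^{-\omega t}$ with $1<e^{\omega S}<2$. Suppose that a solution $u$, a function $\tau(t)$ and intervals $I(t)$ satisfy $d_u(t,\tau(t))\to0$, $\tau(t+S)-\tau(t)\to0$ and, for large $t$,
$$
|u(x,t)-U(x,t+\tau(t))|\le\frac{\ep_1}2\ \mbox{ in }I(t),\qquad\int_{\R\setminus I(t)}\phi(x,t+\tau(t))dx\le Cg(t).
$$
Then there is $t^*$ such that $d_u(t,t^*)\le C\int_t^\infty g$ for large $t$.
\end{prop}
\begin{proof}
Take $t_0$ large, $t_j=t_0+jS$ and $\sigma_0=\tau(t_0)$. Suppose that $\delta_j:=d_u(t_j,\sigma_j)$ is small and $|\sigma_j-\tau(t_j)|\le1$. Then $|\sigma_j-\tau(t_j)|$ is small, by \eqref{Lip}. Let $v$ be the solution which at time $t_j$ equals $u$ in $I(t_j)$ and $U^{\sigma_j}$ elsewhere. Apply Lemma \ref{lem:con} to $v$, and \eqref{Gr} to $\pm(u-v)$. We obtain $\sigma_{j+1}$ with
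$$
|\sigma_{j+1}-\sigma_j|\le C\delta_j,\qquad\delta_{j+1}\le\delta_j/2+Cg(t_j).
$$
If $t_0$ is large, the induction hypotheses hold again at $j+1$. It follows that $\delta_j\le Cg(t_j)$, and that $\sigma_j\to t^*$ with $|\sigma_j-t^*|\le C\int_{t_j}^\infty g$. Now use \eqref{Lip} and \eqref{Gr}.
\end{proof}

\section{Asymptotic Behavior of Spreading Solutions}
Throughout this section $u$ is a spreading solution.

\subsection{Convergence to the terrace}
\begin{lem}\label{lem:trap}
There are $b^\pm\in\R$ and $j\in\mathbb Z$ such that, uniformly in $x\ge0$ as $t\to\infty$,
$$
\hat u(x,t+b^-)-o(1)\le u(x,t)\le\hat u(x-jL,t+b^+)+o(1).
$$
\end{lem}
\begin{proof}
Write $X=X_N$, $c'=c_0/2$, $E=E^P_{-\gamma_0,c'}$ and $g(s)=e^{-\gamma_0(X(s)-c's)}$. Since $c_N\ge c_0$, $g$ decays exponentially. By \eqref{hat}, interior estimates and Lemma \ref{lem:E}, we can fix $M$ such that, for large $s$, $\hat u(x,s)$ is close to $P$ and $\M_{\hat u}E\ge\varsigma E$ in $x\le X(s)-M+1$. Put $y=x-X(s)+M$. We need three facts about $\hat u_s$.
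\begin{itemize}
\item $\hat u_s\ge-o(1)$ uniformly in $y\le0$ as $s\to\infty$, because all elements of $\Omega$ are nondecreasing in time.
\item $\hat u_s\ge\varsigma$ for $0\le y\le1$ and large $s$, because $\partial_tU_N>0$.
\item $\hat u$ is nondecreasing in $s$ for $y>0$ and large $s$. Indeed, (d) gives $\hat u(\cdot,s)\rhd\hat u(\cdot,s+h)$ for $h>0$, and for small $h$ the second function is the larger at $y=0$.
\end{itemize}
For $x\ge c's$ and $s\ge s_0$ define
$$
Z^\pm(x,s):=A(\hat u(x,s))\pm\delta\chi(y)E(x,s).
$$
Let $s^\pm(t)$ solve $\dot s=1\pm Kg(s)$ with $s(t_0)=s_0$, and put $w^\pm(x,t)=Z^\pm(x,s^\pm(t))$. Then
$$
\pm\N w^\pm=\pm\N Z^\pm+KgZ^\pm_s .
$$
We choose $\delta$ small, then $K$ large, then $s_0$ large. Where $y\le0$, we have $\varsigma g\le E\le C$. So \eqref{Taylor} gives
$$
\pm\N w^\pm\ge\varsigma\delta E-Kg\,(o(1)+C\delta E)\ge0 .
$$
Where $0\le y\le1$, we have $\pm\N w^\pm\ge-Cg+Kg(\varsigma-Cg)\ge0$. Where $y>1$, \eqref{time} applies. Thus $A^{-1}(w^+)$ is a supersolution and $A^{-1}(w^-)$ is a subsolution. On the left boundary $x=c's^\pm(t)$ we have $\pm(w^\pm-A(P))\ge\varsigma\delta$.

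Now take $t_0\ge s_0$ large. On $[c's_0,\infty)$, the function $Z^-(\cdot,s_0)$ has bounded support and is smaller than $A(P)$. So it lies below $A(u(\cdot,t_0))$. Lemma \ref{lem:c0} gives the order on the left boundary. Hence $w^-\le A(u)$ for $t\ge t_0$. Similarly, if $j\ge0$ and $jL>r(t_0)$, then \eqref{spr} gives $A(u(x+jL,t))\le w^+(x,t)$ for $t\ge t_0$.

The limits $b^\pm=\lim(s^\pm(t)-t)$ exist, and $E(x,s^\pm(t))\to0$ uniformly in $x\ge\frac34c_0t$. This proves the lemma in that region. For $0\le x\le\frac34c_0t$, all three functions in the statement approach $P$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2} (i)}.
Let $s_n\to\infty$, and let $j_nL-X_i(s_n)$ be bounded. By Lemma \ref{lem:trap} and \eqref{hat}, every limit of $u(x+j_nL,t+s_n)$ lies between two time translates of $U_i$. By Proposition \ref{prop:Liou}, it is itself a translate.

Fix $M_0$ large. At $x=X_i(t)-M_0$, both $u-p_{i-1}$ and $p_i-u$ have positive lower bounds for large $t$. So the equation $u(x,t)=U_i(x,t+\tau_i(t))$ at this point defines $\tau_i(t)$, and $\tau_i-\hat\tau_i$ is bounded. By compactness and the previous paragraph, $u-U_i(x,t+\tau_i(t))\to0$ uniformly for bounded $x-X_i(t)$. For the same reason,
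\begin{equation}\label{slow}
\tau_i(t+s)-\tau_i(t)\to0\qquad\mbox{for every }s .
\end{equation}
Far from all the $X_i$, both bounds in Lemma \ref{lem:trap} are close to the same platform. This proves (i). \qed

\subsection{Boundedness of the leading shift}
Write $c=c_1$, and let $m$ be the largest index with $c_m=c$. For $i\le m$, \eqref{k} shows that $k_{p_i}(\gamma)/\gamma$ takes the value $c/2$ at some $\gamma>0$. So we can choose $0<\gamma_i'<\gamma_i$ with
\begin{equation}\label{gam}
k_{p_i}(\gamma_i)<c\gamma_i,\qquad k_{p_i}(\gamma_i')>-c\gamma_i' .
\end{equation}
The inequality $\gamma_i'<\gamma_i$ will express that a wave holds back its follower more strongly than the follower pushes it. Fix $\beta,\beta'$ with
$$
\beta\gamma_1'/\gamma_1<\beta'<1<\beta .
$$

\begin{lem}\label{lem:res}
The functions $r(t)-ct$ and $\tau_1(t)$ are bounded for large $t$. For every $\ep>0$ there is $C_\ep$ such that, for large $t$,
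\begin{equation}\label{log}
u(x,t)\le p_1(x)+\ep\qquad\mbox{for }x\ge ct-\frac\beta{\gamma_1}\log t+C_\ep .
\end{equation}
\end{lem}
\begin{proof}
We glue perturbations of $U_1,\dots,U_m$ into one supersolution.

\step{Step 1. Correctors}
Fix $i\le m$. Write $z=x-ct$, $\M=\M_{U_i}$, $a=A'(U_i)$, $Y=[A(U_i)]_t$ and $E_-=E^{p_i}_{-\gamma_i,c}$. For large $M$, Lemma \ref{lem:E} and \eqref{gam} give $\M E_-\ge\varsigma E_-$ in $z\le-M$. For $i=1$ we take $M$ so large that $U_1>0$ in $z\le-M+2$, and we set
$$
\Theta_1:=\chi(z+M)E_-,\qquad\rho_1:=e^{-\gamma_1z}.
$$
For $i\ge2$ put $\rho_i:=e^{-\gamma_iz}+e^{\gamma_{i-1}'z}$. We construct $\Theta_i$, equal to $E_-$ for $z\le-M-1$, such that
\begin{equation}\label{Th}
\M\Theta_i\ge\varsigma\rho_i,\qquad|\Theta_i|+|\partial_t\Theta_i|+|\partial_{xx}\Theta_i|\le C\rho_i\qquad\mbox{in }\R^2 .
\end{equation}

Let $E_+=E^{p_{i-1}}_{\gamma_{i-1}',c}$. For large $M$ we also have $\M E_+\le-\varsigma E_+$ in $z\ge M$. The function $Y$ is positive and bounded in $C^{2,1}$, and $\M Y=0$. Put $G=E_+/Y$. Take a smooth convex function $\Phi$ which vanishes up to $\max_{M\le z\le M+1}G$ and has $\Phi'=1$ near $+\infty$. Set $\eta_1=Y\Phi(G)$ for $z\ge M$, and $\eta_1=0$ for $z\le M$. For $z\ge M$,
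$$
\M\eta_1=\Phi'(G)\M E_+-aY\Phi''(G)G_x^2\le0 .
$$
Since $G\to\infty$ as $z\to\infty$, there is $M'>M$ such that $\eta_1=E_+-{\rm const}\cdot Y$ for $z\ge M'$. There $\M\eta_1\le-\varsigma E_+$.

Next let $\zeta=(z+M+1)^+$ and $\eta_2=Y\zeta^n$. Then
$$
\M\eta_2=-nY\zeta^{n-2}\big[a(n-1)+(c+2aY_x/Y)\zeta\big].
$$
For large $n$ this is nonpositive in $z\le M'$, and at most $-\varsigma$ in $-M\le z\le M'$. Define
$$
\Theta_i:=\chi(z+M)E_--K_1\chi(z-M')\eta_2-K_2\eta_1 .
$$
A large $K_1$ gives \eqref{Th} for $z\le M'$. A large $K_2$ then gives it for $z\ge M'$.

\step{Step 2. The pieces}
Put $\alpha_1(t)=t^{-\beta}$ and $\alpha_i(t)=t^{-\beta'}$ for $2\le i\le m$. Define $\ell_i(t)$ by $\alpha_ie^{\gamma_i\ell_i}=\delta$. Our choice of exponents gives
\begin{equation}\label{key}
\alpha_{i+1}e^{\gamma_i'\ell_i}=C\alpha_{i+1}\alpha_i^{-\gamma_i'/\gamma_i}\to0\qquad\mbox{as }t\to\infty,\quad i<m .
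\end{equation}
Set
$$
s_1=t-K\int_t^\infty\alpha_1,\qquad cs_{i+1}=cs_i-\ell_i-M_1,\qquad z_i=x-cs_i(t).
$$
Consider
$$
Z_i(x,t):=A(U_i(x,s_i(t)))+\alpha_i(t)\Theta_i(x,s_i(t))
$$
on the intervals $I_1=\{z_1\ge-\ell_1\}$ and $I_i=\{-\ell_i\le z_i\le\ell_{i-1}+M_1\}$, $i\ge2$. By \eqref{key}, $\alpha_i\rho_i\le\delta+o(1)$ on $I_i$, where $\rho_i$ is evaluated at $z_i$. By \eqref{Taylor},
$$
\N Z_i=\alpha_i\M\Theta_i+(\dot s_i-1)Y+O\big((|\dot s_i-1|+t^{-1}+\alpha_i\rho_i)\,\alpha_i\rho_i\big).
$$
For $i\ge2$ we have $\dot s_i-1=O(1/t)=o(\alpha_i)$ and $Y\le C\rho_i$. So $\N Z_i\ge0$ on $I_i$, if $\delta$ is small and $t$ is large. For $i=1$ we have $(\dot s_1-1)Y=K\alpha_1Y\ge0$. So $\N Z_1\ge0$ for $z_1\le-M$, and also for $-M\le z_1\le-M+1$ if $K$ is large. Further to the right, \eqref{time} applies. Thus each $A^{-1}(Z_i)$ is a supersolution on $I_i$ for large $t$.

\step{Step 3. Gluing}
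At the left end of $I_i$ we have $Z_i\ge A(p_i)+\varsigma\delta$ for large $t$. If $i<m$, this is the point $z_{i+1}=M_1$. There $Z_{i+1}\le A(p_i)+\varsigma\delta/2$, if $M_1$ and then $t$ are large. The right end of $I_{i+1}$ is the point $z_i=0$. There $Z_{i+1}\ge A(p_i)-o(1)$ by \eqref{key}, while $Z_i\le A(p_i)-\varsigma$.

Let $Z$ be, at each point, the minimum of those $Z_i$ which are defined there. By the above, $A^{-1}(Z)$ is a continuous supersolution on the half-line $\bigcup I_i$, for $t\ge t_0$. This half-line begins at $ct-O(\log t)$, where $Z\ge A(p_m)+\varsigma\delta$. By (i), $u\le p_m+o(1)$ uniformly on it. Enlarge $t_0$ accordingly. Then choose $j\ge0$ such that $u(x+jL,t_0)$ vanishes on the half-line. By comparison,
$$
A(u(x+jL,t))\le Z_1(x,t)\qquad\mbox{on }I_1,\ t\ge t_0 .
$$
This gives \eqref{log} and $r(t)\le ct+C$. By (i), the latter implies $\tau_1\le C$. Finally, $\hat u$ lies above a time translate of $U_1$, since this is so at $t=0$. Hence $\hat\tau_1$ and $\tau_1$ are bounded below, and $r(t)\ge ct-C$.
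\end{proof}

\subsection{Convergence to the sharp wave, proof of Theorem \ref{thm2} (ii)}
We keep the notation of the previous subsection.

\step{Step 1. The profile}
We apply Proposition \ref{prop:rate} with $U=U_1$, $\tau=\tau_1$, and $\gamma=\gamma_1$ in the weight. By (i), Lemma \ref{lem:res} and dominated convergence, $d_u(t,\tau_1(t))\to0$. We also have \eqref{slow}.

If $m=1$, take $I(t)=[(c-\mu)t,\infty)$ with $\mu$ small. By (i), the remaining hypotheses hold with an exponential $g$. If $m\ge2$, let $I(t)$ be the half-line in \eqref{log} with $\ep=\ep_1/4$. By (i), $u\ge U_1(x,t+\tau_1(t))-o(1)$ on $I(t)$. The upper bound follows from (i) near the front and from \eqref{log} behind it. So the hypotheses hold with $g=t^{-\beta}$.

By (b), there is $\vartheta>0$ such that $\sup_{[y,y+1]}|w|\le C\|w\|_{L^1(y,y+1)}^\vartheta$ for every difference $w$ of two solutions. Hence the supremum in $\mathcal E_M$ is $O(t^{-\vartheta(\beta-1)})$. If $m=1$, we obtain $\mu',\omega>0$ such that
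\begin{equation}\label{cone}
|u(x,t)-U_1(x,t+t^*)|\le Ce^{-\omega t}\qquad\mbox{for }x\ge(c-\mu')t .
\end{equation}

\step{Step 2. The free boundary}
Let $M$ bound $|r(t)-ct|$ and $|R(t+t^*)-ct|$, and put $S_1=2M/c$. Let $\ep>0$ bound $|u(x,s)-U_1(x,s+t^*)|$ for $x\ge cs-M$ and $t-S_1\le s\le t$. Set $y=\min\{r(t),R(t+t^*)\}$.

By (c), one of the two solutions vanishes on $[y,\infty)\times[t-S_1,t]$. The other is therefore at most $\ep$ there. It also vanishes on $[y,\infty)$ at time $t-S_1$. Apply Lemma \ref{lem:fs} to it, with speed $C\ep^{a_*/2}$. Since $\Psi(\ep)\le C\ep^{a_*}$, we get
$$
|r(t)-R(t+t^*)|\le C\ep^{a_*/2}.
$$
Thus $\mathcal E_M=O(t^{-\nu})$ in all cases, and $\mathcal E_M$ decays exponentially if $m=1$.

\step{Step 3. The rate is not exponential if $c_2=c_1$}
Suppose, on the contrary, that every $\mathcal E_M$ decays exponentially. Let $\eta=A(u)-A(U_1^{t^*})$. By \eqref{k}, choose $\Lambda>\gamma_1$ with $k_{p_1}(\Lambda)>c\Lambda$. Put $E=E^{p_1}_{-\gamma_1,c}$ and $E^*=E^{p_1}_{-\Lambda,c}$.

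By (i), $\eta\ge-o(1)$ for $x\ge0$. Fix $M$ large and $\delta$ small. For large $t$, Lemma \ref{lem:E} then applies at all points where $x\ge0$, $z\le-M$ and $\eta\le\delta\max\psi_{-\Lambda}$. At these points $E^*$ is a strict subsolution of \eqref{lin}. Also, for some $\omega_1>0$, $e^{-\omega't}E$ is a supersolution there whenever $\omega'\le\omega_1$.

Choose $K$ such that $E^*-KE\le-1$ at $z=-M$. Then choose $M'>M$ such that $E^*-KE\ge1$ at $z=-M'$. Let $\mathcal E_{M'}=O(e^{-\omega t})$, and take $\mu\in(0,c)$ with $\Lambda\mu<\min\{\omega,\omega_1\}$. For $-\mu t\le z\le-M$ and $t\ge t_0$ consider
$$
\underline\eta:=\delta e^{-\Lambda\mu t}(E^*-KE)-K'e^{-\omega_1t}E\ \le\ \delta\max\psi_{-\Lambda}.
$$
Let $t_0$ be large. Then $\underline\eta<\eta$ at $z=-M$, because $\Lambda\mu<\omega$. The same holds at $z=-\mu t$, because $u\ge p_2-o(1)$ there. A large $K'$ gives $\underline\eta<\eta$ at $t=t_0$. At a first contact point $\underline\eta$ would be a strict subsolution, which is impossible. Hence $\eta\ge\frac\delta2e^{-\Lambda\mu t}$ at $z=-M'$ for large $t$. This contradicts $\mathcal E_{M'}=O(e^{-\omega t})$. \qed

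\subsection{Exponential convergence on the whole line}
\

\smallskip\noindent{\it Proof of Theorem \ref{thm2} (iii)}.
\step{Step 1. {\rm(a)} implies {\rm(b)}}
It suffices to treat $x\ge0$. For $i\ge2$, apply Proposition \ref{prop:rate} to $U_i$, with $\lambda<0$ and $I(t)=\{|x-c_it|\le\mu t\}$, where $\mu$ is small. The weight decays exponentially in both directions, and $\tau_i=o(t)$. So by (i) and \eqref{slow} the hypotheses hold with an exponential $g$. Together with \eqref{cone}, this shows that $u-U_i(x,t+t_i^*)$ is exponentially small in $|x-c_it|\le\mu't$, for some $\mu'>0$ and all $i$.

Now take $c_{i+1}<c'<c''<c_i$, with $c'$ within $\mu'/2$ of $c_{i+1}$ and $c''$ within $\mu'/2$ of $c_i$. For $i=N$ take $c'=-c_0$. By (i) and Lemma \ref{lem:c0}, $u-p_i\to0$ uniformly in $c't\le x\le c''t$. Since $k_{p_i}(0)<0$, Lemma \ref{lem:E} and the maximum principle give, for small $\gamma>0$ and large $t$,
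$$
|A(u)-A(p_i)|\le C\big(E^{p_i}_{\gamma,c''}+E^{p_i}_{-\gamma,c'}\big),\qquad c't\le x\le c''t .
$$
So $u-p_i$ is exponentially small in the remaining regions. The same argument, applied to $U_i$ in $|x|\le c_it/2$, shows that $p_i-U_i$ decays exponentially as $x-c_it\to-\infty$. With \eqref{dec}, this proves (b).

\step{Step 2. {\rm(b)} implies {\rm(a)}}
By symmetry it suffices to treat $\U$. Suppose that $c_i=c_{i+1}$. Then, for each small $\ep$, $\U(\cdot,t;\mathbf t^*)$ passes from $p_{i+1}-\ep$ to $p_{i-1}+\ep$ within a bounded distance. This contradicts the separation of the waves in (i). So the speeds are distinct.

The function $u(x-L,t)$ is also a spreading solution. Apply (b) to it at $x=0$ and at $x=L$. With $T_i=L/c_i$ and suitable constants $b_i$, we get
$$
u(-L,t)-u(0,t)=\sum_i\big[U_i(0,t+b_i)-U_i(0,t+b_i-T_i)\big]+O(e^{-\omega t}).
$$
On the other hand, $\tilde\U(L,t;\mathbf t_*)\le\tilde\U(0,t;\mathbf t_*)$. So the estimate for $u$ in $x\le0$ shows that the left side is at most $Ce^{-\omega t}$. Every bracket is nonnegative, and hence is $O(e^{-\omega t})$. Summing over periods gives
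\begin{equation}\label{tail}
p_i(0)-U_i(0,t)=O(e^{-\omega t}).
\end{equation}

Suppose that $k_{p_i}(0)=0$. Since $k_{p_i}$ is smooth and even, there is $\gamma\in(0,\omega/c_i)$ with $|k_{p_i}(\gamma)|<c_i\gamma$. Write $E_\pm=E^{p_i}_{\pm\gamma,c_i}$, $z=x-c_it$ and $\eta=A(p_i)-A(U_i)>0$. In $z\le-M$, with $M$ large, $E_+$ is a strict subsolution and $E_-$ a strict supersolution of the equation for $\eta$.

For small $\delta$, the quotient $(\delta E_+-\eta)/E_-$ is negative at $z=-M$. It tends to $0$ as $z\to-\infty$, and is invariant under $(x,t)\mapsto(x+L,t+T_i)$. It cannot have a positive interior maximum. Hence $\eta\ge\delta E_+$ in $z\le-M$, which contradicts \eqref{tail}. Since $p_i$ is weakly stable, we conclude that $k_{p_i}(0)<0$. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm1}}.
By Lemma \ref{lem:F}, $P$ is unique and linearly stable, \eqref{S} holds, and $u$ is a spreading solution. By Lemma \ref{lem:N1}, applied to \eqref{E} and to its reflection, each terrace consists of one sharp wave. The estimates now follow from Theorem \ref{thm2} (ii) and (iii). \qed

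\end{document}
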